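\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\ad{\operatorname{ad}}
\def\cok{\operatorname{Coker}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\dx{\operatorname{dx}}
\def\E{\mathsf{E}}
\def\Eb{\overline{\mathsf{E}}}
\def\edim{\operatorname{edim}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\gr{\operatorname{gr}}
\def\hom{\operatorname{Hom}}
\def\ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\PP{\mathcal{P}}
\def\rr{\mathfrak{r}}
\def\T{\mathcal{T}}
\def\Tor{\operatorname{Tor}}
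\def\ZZ{\mathbb{Z}}
\begin{document}
\title{Uniform dominance of Gorenstein dominant local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a Gorenstein local ring is uniformly dominant as soon as it is dominant. Consequently, if the singularity category of a Gorenstein local ring has no nontrivial thick subcategory, then its Orlov spectrum is finite. The proof combines Auslander--Reiten duality with growth estimates for modules over the homotopy Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}
Let $(R,\m,k)$ be a commutative noetherian local ring with singularity category $\ds(R)$. For $X\in\ds(R)$, let $\langle X\rangle_n$ consist of the objects built from $X$ by shifts, finite direct sums, direct summands and at most $n-1$ extensions. Takahashi \cite{T2023,T2026} calls $R$ {\em dominant} if for each nonzero $X$ there is an $n$ with $k\in\langle X\rangle_n$, and {\em uniformly dominant} if one $n$ works for all nonzero $X$. The first property leads to classifications of thick subcategories, and the second to bounds on generation times.

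Kobayashi and Takahashi ask which rings have these properties \cite[Question 1.1(1)]{KT2026}. Uniform dominance has been proved one class at a time: for Burch rings and quasi-fiber products \cite{T2026,KT2026}, for Cohen--Macaulay rings of finite representation type \cite{MT2026}, and, by Kobayashi and Mifune \cite{KM2026}, for Golod rings. A Gorenstein ring which is Burch or Golod is a hypersurface. Kimura \cite{K2026} found the first Gorenstein dominant rings which are not hypersurfaces. Our main result is that the two properties coincide for all Gorenstein rings.

\begin{thm}[Corollary \ref{main}]\label{int1}
A Gorenstein local ring is dominant if and only if it is uniformly dominant.
\end{thm}

There is no restriction on the dimension, the characteristic or the residue field. The theorem reduces to the artinian case, where the stable cohomology modules $\widehat{\Ext}_R(k,Y)$ and $\widehat{\Ext}_R(Y,k)$ are dual to each other. Call an element of either one {\em small} if the $\Ext_R(k,k)$-submodule it generates has negligible growth. Call $Y$ {\em balanced} if the small elements on the two sides are orthogonal complements. We test this condition on certain iterated extensions of cones of elements of the homotopy Lie algebra, which we call {\em admissible}; see Definition \ref{adm}.

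\begin{thm}[Theorems \ref{A} and \ref{B}]\label{int2}
Let $R$ be an artinian Gorenstein dominant local ring which is not a complete intersection.
\begin{enumerate}[\rm(1)]
\item If $R$ is not uniformly dominant, then $k$ and all admissible objects are balanced.
\item Either $k$ or some admissible object is not balanced.
\end{enumerate}
\end{thm}

For (1), a counting argument turns one unbalanced object into a bound valid for all nonzero objects. For (2), we construct an object whose cohomology has as few endomorphisms as possible, and show that it cannot generate $k$ if everything is balanced. Corollary \ref{orlov} gives the application to Orlov spectra, and Remark \ref{final} compares the results with earlier work.

\section{Growth of stable cohomology}
\begin{conv}
Until the end of the proof of Theorem \ref{B}, $(R,\m,k)$ is an artinian Gorenstein dominant local ring which is not a complete intersection. Elements and submodules of graded modules are homogeneous, and $|x|$ is the degree of $x$. Homomorphisms of graded modules may have any degree. Signs coming from the Koszul rule or from rotating triangles are suppressed.
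\end{conv}

We identify $\T=\ds(R)$ with the stable category of finitely generated $R$-modules. The functor $(-)^*=\hom_R(-,R)$ is a duality of $\T$ fixing $k$, and Auslander--Reiten duality gives $\hom_\T(X,Y)\cong\hom_\T(Y,X[-1])^*$ naturally; see \cite{B2021}. Put $H=\Ext_R(k,k)$ and
\[
\E(Y)=\bigoplus_{n\in\ZZ}\hom_\T(k,Y[n]),\qquad \E^\circ(Y)=\bigoplus_{n\in\ZZ}\hom_\T(Y,k[n]).
\]
These are a right and a left $H$-module, respectively. The stable cohomology algebra \cite{AV2007} is $\E(k)=H\oplus H^-$, where $H^-$ is the part of negative degree. Composition is a perfect pairing $\E^\circ(Y)^{-1-d}\times\E(Y)^d\to\E(k)^{-1}\cong k$, and $\perp$ refers to this pairing.

The Hopf algebra $H$ is the enveloping algebra $UL$ of the homotopy Lie algebra $L$ of $R$ \cite[Theorem 10.2.1]{A1998}. An {\em even element} means a nonzero element of $L$ of even degree. For $f\in H$, put $M_f=H/fH$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, an even element $f$ is a nonzerodivisor, and an even element of a different degree acts injectively on $H/fH$ and on $H/Hf$.

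Put $\beta_n=\dim H^n$, and let $\rho$ be the radius of convergence of $P_k(t)=\sum\beta_nt^n$. Then $\rho<1$ by \cite[Corollary 8.2.2]{A1998}. The $n$th syzygy of $k$ has length at most $\ell(R)\beta_n$, so $\beta_{n+m}\le\ell(R)\beta_n\beta_m$. Fekete's lemma gives $\ell(R)\beta_n\ge\rho^{-n}$, and hence $P_k(\rho)=\infty$. Fix an ultrafilter on $(0,\rho)$ converging to $\rho$, and define the {\em measure} of a graded vector space $V$ as the limit
\[
\mu(V)=\lim_{t\to\rho}\frac{\sum_{n\ge0}\dim V^n\,t^n}{P_k(t)}
\]
along it. The measure is additive, ignores finitely many degrees, and is multiplied by $\rho$ when degrees are raised by one. It is finite on $\E(Y)$ and $\E^\circ(Y)$. An element of an $H$-module is {\em small} if it generates a submodule of measure zero. The small elements form submodules $s(Y)\subseteq\E(Y)$ and $s^\circ(Y)\subseteq\E^\circ(Y)$. We denote the quotients by $\Eb(Y)$ and $\Eb{}^\circ(Y)$.

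Let $\PP$ be the class of right $H$-modules having a finite filtration whose factors are, up to shift, submodules of finite codimension in $H$ or in $M_f$ for even elements $f$. We use the same symbol for the corresponding class of left modules.

\begin{lem}\label{pbw}
Let $M\in\PP$ and $d\in\ZZ$.
\begin{enumerate}[\rm(1)]
\item If $\sum_{0<j<m}\dim V^j\rho^j=O(\beta_m\rho^m)$ as $m\to\infty$, then $\mu(V)=0$.
\item One has $\mu(U(L^{>c}))>0$, and $M^d\otimes_kU(L^{>c})\to M$ is injective for $c\gg0$. Hence there is $\gamma>0$ with $\mu(\Gamma H)\ge\gamma\dim\Gamma$ for all $a\ge1$ and all subspaces $\Gamma\subseteq(M^d)^{\oplus a}$. In particular, $M$ has no nonzero small element.
\item One has $\mu(M/M^{\le n}H)\to0$ as $n\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Multiply by $(t/\rho)^m$ and sum over $m$. This gives $\sum_{j>0}\dim V^jt^j=O((\rho-t)P_k(t))$.

(2) The series $P_k(t)$ is the product of the Hilbert series of $U(L^{>c})$ and of $U(L/L^{>c})$, and the latter is finite at $\rho<1$. The injectivity holds for $H$ and $M_f$ by PBW, and passes to submodules and extensions.

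(3) The property passes to extensions, so it suffices to show $\mu(H/H^{[c,n]}H)\to0$ for fixed $c>0$. Let $A$ be the Lie subalgebra generated by $L^{\le n-c}$. Then $(UA)^{\ge c}\subseteq H^{[c,n]}H$. Since $H$ is free over $UA$, the measure is at most $(\sum_{j<c}\beta_j\rho^j)/(\sum_{j\le n-c}\beta_j\rho^j)$.
\end{proof}

Let $Z$ be the acyclic closure of $k$, which is its minimal free resolution. For $m\ge1$, put $Y^{(m)}=\hom_R(Z_{<m},Y)$. This defines an exact endofunctor of $\T$, and $Y^{(m)}\in\langle Y\rangle_m$. The first assertion below is a form of the familiar compatibility of tensor products with the coproduct of $H$; compare \cite[Section 6]{IPS2022}.

\begin{lem}\label{twist}
\begin{enumerate}[\rm(1)]
\item There is a natural isomorphism $\E(Y^{(m)})\cong\E(Y)\otimes_kH/H^{\ge m}$, where $H$ acts diagonally. For $z\in H^{m-1}$, the map $w\mapsto w\otimes z$ is induced by a morphism $Y\to Y^{(m)}[m-1]$.
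\item If $0\ne h\in H^{<m}$, then the identity of a shift of $k$ factors through $h^{(m)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) One has $\hom_\T(k,Y^{(m)})=\hom_\T(k\otimes Z_{<m},Y)$, and $k\otimes Z_{<m}$ has zero differential and is dual to $H/H^{\ge m}$. This gives the isomorphism of vector spaces. Choose cycles of $Z\otimes Z_{<m}$ lifting a basis of $k\otimes Z_{<m}$; they form a $Z$-basis. An element $x\in L$ is represented by a chain derivation $D$ of $Z$ \cite[Theorem 10.2.1]{A1998}. The difference between $D\otimes1$ and the coordinatewise action of $D$ is a $Z$-linear chain map, so in the derived category it is a scalar matrix. On homology this matrix is the action of $x$ on $\Tor^R_{<m}(k,k)$. Thus $x$ acts diagonally. Finally, $z\in H^{m-1}$ lifts to a chain map $Z_{<m}\to R[m-1]$.

(2) The object $k^{(m)}$ is a direct sum of shifts of $k$, and the matrix of $h^{(m)}$ is that of the endomorphism $u\otimes z\mapsto hu\otimes z$ of the free module $H\otimes H/H^{\ge m}$. Reduction modulo $H^{>0}$ is the map $u\otimes z\mapsto z\chi(u)$ to $H/H^{\ge m}$, where $\chi$ is the antipode. It does not kill $h\otimes1$, so the matrix has a nonzero scalar entry.
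\end{proof}

\begin{lem}\label{count}
Let $X,Y$ be finitely generated $R$-modules, and let $n>m$. The kernel of
\[
\bigoplus_{0<j<m}\E(X)^{n-j}\otimes_k\E^\circ(Y)^j\to\hom_\T(Y,X^{(m)}[n]),\qquad u\otimes r\mapsto(u\otimes1)\circ r,
\]
has dimension at most $\ell(Y)\beta_m\dim\E(X)^{n-m}$.
\end{lem}
\begin{proof}
Let $F$ be the minimal free resolution of $X^*$. Applying $(-)^*$ turns the map into the composite
\[
\bigoplus_{0<j<m}\Ext_R^{n-j}(X^*,k)\otimes\Ext_R^j(k,Y^*)\to\Ext_R^n(F\otimes Z,Y^*)\to\Ext_R^n(F\otimes Z_{<m},Y^*).
\]
The first map comes from $F\otimes Z\simeq F\otimes k$ and is injective. A projection $F\otimes Z\to k[n-j]$ given by an element of $\Ext_R^{n-j}(X^*,k)$ lifts to a chain map to $Z[n-j]$ vanishing on $F_{<n-j}\otimes Z$. Hence each class in the image of the first map is represented by a cocycle vanishing on $F\otimes Z_{\ge m}$.

Suppose that such a cocycle restricts to a coboundary on $F\otimes Z_{<m}$. Extend the bounding cochain by zero and subtract its coboundary. The resulting cocycle is supported on $F_{n-m}\otimes Z_m$. So the kernel is a subquotient of $\hom_R(F_{n-m}\otimes Z_m,Y^*)$.
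\end{proof}

For an even element $f$, choose a triangle $Q\xrightarrow{f}B\to X_f\to Q[1]$ with $B=k$ and $Q=k[-|f|]$. In large degrees, $\E(X_f)$ agrees with $M_f$, and $\E^\circ(X_f)$ with a shift of $H/Hf$.

\begin{dfn}\label{adm}
An object $Y$ is {\em balanced} if $s^\circ(Y)=s(Y)^\perp$. It is {\em admissible of length $n$} if there are morphisms $0=Y_0\to\cdots\to Y_n=Y$ such that each cone $X_j=Y_j/Y_{j-1}$ is a shift of $X_{f_j}$ for an even element $f_j$, and
\[
\mu(\E(Y))=\sum_j\mu(\E(X_j)),\qquad\mu(\E^\circ(Y))=\sum_j\mu(\E^\circ(X_j)).
\]
We then write $Q_j\xrightarrow{f_j}B_j\to X_j$ for the defining triangles. A triangle is {\em clean} if its connecting morphism induces, under both $\E$ and $\E^\circ$, a map whose image has measure zero.
\end{dfn}

The two measures are subadditive in triangles, and are both additive exactly in clean ones. For a clean triangle $Y'\to Y\to Y''$, an element of $\E(Y')$ is small if and only if its image in $\E(Y)$ is small. Thus $\Eb(Y')\to\Eb(Y)$ is injective and $s(Y')\to s(Y)\to s(Y'')$ is exact. The dual statements also hold.

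\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item Let $Y$ be admissible. Then the cones $Y_j/Y_i$ and the objects $Y^{(m)}$ are admissible, and the triangles $Y_j/Y_i\to Y_l/Y_i\to Y_l/Y_j$ are clean. For $c\gg0$, both $\E(Y)^{\ge c}$ and $\E^\circ(Y)^{\ge c}$ lie in $\PP$. In particular, $s(Y)$ and $s^\circ(Y)$ are bounded above.
\item A clean triangle $Y'\to Y\to Y''$ of balanced objects gives an exact sequence $0\to\Eb(Y')\to\Eb(Y)\to\Eb(Y'')$, and dually.
\item Suppose that $k$ is balanced. Then $s(k)=s^\circ(k)=H^-$. For an even element $f$, the image of $\E(B)$ in $\E(X_f)$ is $M_f$, and $M_f^\perp$ is the image of $\E^\circ(Q[1])$, which is a shift of $H/Hf$. If $X_f$ is balanced, these two modules map isomorphically to $\Eb(X_f)$ and $\Eb{}^\circ(X_f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The assertions on the cones follow from subadditivity. The object $Y^{(m)}$ is filtered by shifts of $Y$. Since $k\otimes Z_{<m}$ has zero differential, $\E(Y^{(m)})$ and $\E^\circ(Y^{(m)})$ have the same dimensions as for the direct sum of these shifts. The last assertions follow by induction on the length, as the connecting maps take small values and therefore vanish in large degrees.

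(2) Exactness in the middle is dual to exactness of $s^\circ(Y'')\to s^\circ(Y)\to s^\circ(Y')$.

(3) Both $s(k)$ and $s^\circ(k)$ lie in $H^-=(H^-)^\perp$, so they equal $H^-$. Thus $H^-$ is a bimodule dual to $H$, and $f$ acts surjectively on it from either side. This determines the two images, which are orthogonal complements by exactness. Neither contains a nonzero small element, and taking orthogonal complements gives the last assertion.
\end{proof}

\section{Modules with few endomorphisms}
In this section we use dominance to construct an $H$-module with a triangular presentation and an exterior endomorphism algebra.

Let $p=\operatorname{char}k$, and let $\Pi$ be the space of primitive elements of $H$. If $p=0$, then $\Pi=L$. Otherwise $\Pi$ is spanned by $L$ and the iterated $p$th powers of even elements. In both cases $[\Pi,\Pi]\subseteq L$. For a graded space $W$, let $S(W)$ be the free graded-commutative algebra on $W$, taken modulo $p$th powers of elements of $W$ if $p>0$. Each Hopf subalgebra of $H$ is generated by its primitive elements, and PBW holds in the form $\gr H=S(\Pi)$; see \cite[Sections 5 and 6]{MM1965}.

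Let $0\ne f\in\Pi$ have even degree. Put $[f]=\Pi\cap k[f]$, let $H_f$ be the set of elements of $H$ killed by a power of $\ad f$, and put $\Pi_f=\Pi\cap H_f$. If $f$ acts injectively on one factor of a tensor product of graded modules, then it acts injectively on the product: look at the lowest degree in the other factor. Applying this to $(H/H_f)\otimes H$ shows that $H_f$ is a Hopf subalgebra.

\begin{lem}\label{engel}
One has $H_f\ne H$.
\end{lem}
\begin{proof}
Otherwise $f$ acts locally nilpotently on $M_f$, and hence on $\E(X)$ for the cone $X\ne0$ of $f$. The objects with this property form a thick subcategory not containing $k$, which contradicts dominance.
\end{proof}

Fix an even element $f$. Since $\ad f$ is injective on $W=\Pi/\Pi_f\ne0$, the space $W$ is infinite-dimensional. An {\em induced module} is a module $M=T\otimes_{H_f}H$, where $T$ is a bounded below $H_f$-module on which $f$ acts locally nilpotently. Let $F_qM$ be spanned by products of elements of $T$ with at most $q$ elements of $\Pi$. Then $\gr M=T\otimes S(W)$. The {\em order} of $w\in M$ is the least $q\ge-1$ with $w\in F_qM$.

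The coproduct embeds $S^q(W)$ in $W^{\otimes q}$, so $f$ acts injectively on $\gr_qM$ for $q>0$. Thus $T$ is the $f$-power torsion part of $M$, and no nonzero element of $M$ is killed by both $f$ and an element of $\Pi\setminus\Pi_f$. Note that $M_f$ is induced from $H_f/fH_f$.

\begin{lem}\label{deriv}
There are an induced module $M$ and an $H$-linear map $\delta\colon H^{>0}\to M$ which does not extend to $H$.
\end{lem}
\begin{proof}
Suppose not. Then $\hom_H(k,M)=0=\Ext^1_H(k,M)$ for all induced $M$. Let $\mathcal A$ be the Serre quotient of the category of bounded below $H$-modules by the bounded ones. It follows that $\hom_{\mathcal A}(V,M)=\hom_H(V,M)$ for induced $M$.

Every map between induced modules is induced, so these modules form a full subcategory of $\mathcal A$ closed under kernels and cokernels. By d\'evissage, so does their extension closure $\mathcal W$. Hence the objects $Y$ with $\E(Y)^{\ge0}\in\mathcal W$ form a thick subcategory. It contains $X_f$, so it contains $k$.

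Therefore $V=H/(fH+xH)$ lies in $\mathcal W$ for any $x\in\Pi\setminus\Pi_f$. For $|x|\gg0$ we have $\mu(V)\ge1-\rho^{|f|}-\rho^{|x|}>0$. So $V$ is nonzero in $\mathcal A$, and has a nonzero map to an induced module. The image of $1$ is killed by $f$ and $x$, a contradiction.
\end{proof}

For each $f$ we fix such a pair $(M,\delta)$. For $x\in\Pi$, let $\|x\|$ be the order of $\delta(x)$. Choose $q_0\ge0$ larger than $\|f\|$ and than the orders of all elements of $M^{|\delta|}$. An even element $e$ is {\em $f$-generic} if $\|e\|>q_0$. In each even degree, the elements of $L$ which are not $f$-generic form a subspace.

\begin{lem}\label{generic}
\begin{enumerate}[\rm(1)]
\item If $\|x\|>q_0$, then $\|[x,f]\|=\|x\|$, and so $x\notin\Pi_f$. If moreover $a\in\Pi\setminus\Pi_f$ and $\|x\|>\|a\|$, then $\|[x,(\ad f)^ja]\|=\|x\|+1$ for $j\gg0$.
\item The function $\|\cdot\|$ is unbounded on even elements.
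\item If $e$ is $f$-generic, then $[e]\cap\Pi_f=0=[f]\cap\Pi_e$, and $\Pi_e\subseteq\Pi_f+[e]$ in large degrees.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\delta([x,y])=\delta(x)y-\delta(y)x$, so $\delta([x,f])\equiv\delta(x)f$ modulo $F_{q_0}M$. This proves the first assertion, and shows that $a_j=(\ad f)^ja$ satisfies $\|a_j\|<\|x\|$. For $j\gg0$, the product of $a_j$ with the leading form of $\delta(x)$ is nonzero, and it is then the leading form of $\delta([x,a_j])$.

(2) Suppose $\delta(\Pi)\subseteq F_qM$ with $q\ge0$. Then $\delta$ induces an $S(\Pi)$-linear map $\sigma\colon S^{>0}(\Pi)\to\gr M$ with $\sigma(\Pi)\subseteq\gr_qM$. For $y\in\Pi_f$ we have $\sigma(y)x=\sigma(x)y=0$ for all $x\in\Pi$, whence $\sigma(y)=0$. Thus $\sigma$ is defined on $S^{>0}(W)$.

Let $W_0\subseteq W$ have finite dimension greater than $q+1$. The socle of $S(W_0)$ lies in polynomial degree at least $\dim W_0$. The group $\Ext^1_{S(W_0)}(k,S(W_0))$ vanishes unless $p=0$ and the even part of $W_0$ has dimension one. In that case it is generated by a cocycle sending $W_0$ to polynomial degree $\dim W_0-1$. As $\gr M$ is free over $S(W_0)$, the restriction of $\sigma$ to $W_0$ is therefore multiplication by a unique $u\in\gr_{q-1}M$. By uniqueness, $u$ does not depend on $W_0$.

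Subtracting from $\delta$ the multiplication by a lift of $u$ lowers $q$. Repeating this shows that $\delta$ extends to $H$, a contradiction. So $\|\cdot\|$ is unbounded on the elements of $\Pi$ of some parity. Now apply (1) with a fixed $a$ of the same parity.

(3) Let $\sigma$ be the leading form of $\delta(e)$, and let $J$ be the submodule $(\gr M)[e]$. If $\sigma\in J$, then $\delta(e)$ has the same leading form as $we$ for some $w\in M^{|\delta|}$, contrary to $\|e\|>q_0$. So $\sigma\notin J$. We know that $e\notin\Pi_f$. If $p>0$ and $i$ is minimal with $e^{p^i}\in\Pi_f$, then $\delta(e^{p^i})$ has the nonzero leading form $\sigma\prod_{j<i}(e^{p^j})^{p-1}$, contrary to (1). Thus $[e]\cap\Pi_f=0$, and $\gr(Me)=J$ by PBW.

Suppose that $y\in\Pi$ satisfies $[y,e]\in\Pi_f+[e]$. Then $\delta(e)y\in Me+F_{q_0}M$, so $\sigma y\in J$. If $|y|$ exceeds the degrees of the variables occurring in $\sigma$, this forces $y\in\Pi_f+[e]$. Descending along the iterates of $\ad e$ gives $\Pi_e\subseteq\Pi_f+[e]$ in large degrees.

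Finally, if $0\ne f'\in[f]\cap\Pi_e$, then all $(\ad f')^je$ lie in $\Pi_e\setminus\Pi_f$. This is impossible, because $[e]$ vanishes in infinitely many of their degrees.
\end{proof}

A connected graded algebra $K$ has {\em finite depth} if $\Ext_K(k,K)\ne0$. The algebra $H$ has finite depth by \cite[Theorem B]{FHJLT1988}. Finite depth passes to normal Hopf subalgebras by the Hochschild--Serre spectral sequence, and it fails for polynomial and exterior algebras on infinitely many generators. So an abelian Lie algebra whose enveloping algebra has finite depth is finite-dimensional.

Let $\rr$ be the ideal of elements of $L$ which commute with $L^{\ge n}$ for some $n$. It contains no even element by Lemma \ref{engel}. Hence it is abelian and finite-dimensional, and $\Lambda=U\rr$ is an exterior algebra. The next lemma is a variant of a theorem of F\'elix, Halperin and Thomas on centralizers \cite{FHT2002}, and its proof uses their method.

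\begin{lem}\label{central}
For each $N\ge1$, the centralizer $C_n$ of $\Pi^{[N,n]}$ in $\Pi$ is contained in $\rr$ for $n\gg0$.
\end{lem}
\begin{proof}
Let $K$ and $K_n$ be the Hopf subalgebras generated by $\Pi^{\ge N}$ and $\Pi^{[N,n]}$. As $K$ is normal, $\Ext_K^d(k,K)\ne0$ for some $d$. This group is dual to a Tor group, and Tor commutes with unions of algebras. So the restriction $\Ext^d_K(k,K)\to\Ext^d_{K_n}(k,K)$ is nonzero for $n\gg0$. Fix such an $n$.

Put $A=C_n\cap L^{\ge N}$, $K'=K_n\cdot UA$ and $K''=K_n\cap UA$. Since $K$ is a product of shifts of $K'$ as a graded $K'$-module, the restriction $\Ext^d_{K'}(k,K')\to\Ext^d_{K_n}(k,K')$ is nonzero. Its image is killed by $A$. Now $K'=K_n\otimes_{K''}UA$, and $(K'')^{>0}$ is central and so kills $\Ext_{K_n}(k,-)$. Hence $\Ext^d_{K_n}(k,K')$ is the completed tensor product of $\Ext^d_{K_n}(k,K_n)$ with $k\otimes_{K''}UA$, where $A$ acts on the second factor.

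Thus $K_n$ has finite depth, and the Hopf algebra $k\otimes_{K''}UA$ has nonzero socle. The first fact shows that $A\cap K''$ is finite-dimensional. The second shows, by PBW, that $A/(A\cap K'')$ is finite-dimensional. So the descending chain $C_n\cap L$ stabilizes, and $C_n\cap L\subseteq\rr$ for $n\gg0$.

It remains to treat elements of even degree when $p>0$. For $n\gg0$ those in $C_n$ commute, since their brackets lie in $\rr$. Suppose that every $C_n$ contains a nonzero element $z$ of even degree. By Lemma \ref{engel}, for such a $z$ there is an $n'$ such that no $z^{p^j}$ lies in $C_{n'}$. So we can find $0\ll n_0<n_1<\cdots$ and $z_i\in C_{n_i}\cap K$ of even degree with $z_i^{p^j}\notin C_{n_{i+1}}$ for all $j$. The elements $z_i^{p^j}$ are linearly independent, so $k[z_0,\dots,z_d]$ is a polynomial ring. It is a central Hopf subalgebra of $K_{n_0}[z_0,\dots,z_d]$, and hence $\Ext^d(k,K)$ vanishes over the latter algebra. But the nonzero restriction to $K_{n_0}$ factors through this group.
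\end{proof}

\begin{lem}\label{degrees}
There are even elements $f$ of arbitrarily large degree such that $L^n\cap\Pi_f$ has codimension at least two in $L^n$ for all $n\gg0$.
\end{lem}
\begin{proof}
By Halperin's theorem \cite[Theorem 7.3.1]{A1998}, $L^n\ne0$ for all $n\ge1$. Choose $0\ne f_0\in L^2$. The odd part of $L$ is infinite-dimensional, so it is not an abelian ideal. The subalgebra it generates is an ideal, and thus contains an even element $f_1$. By Lemma \ref{engel}, some element of odd degree lies outside $\Pi_{f_1}$. Applying $\ad f_1$ gives such elements in arbitrarily large degrees.

By Lemma \ref{generic}(1),(2), there are $f_0$-generic elements in all large even degrees, and $f_1$-generic elements in infinitely many. Choose $f$ of large degree which is generic for both. By Lemma \ref{generic}(3), $L\setminus\Pi_f$ contains an element of odd degree, and elements whose degrees cover all even classes modulo $|f|$.

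Now apply Lemma \ref{generic}(1),(2) to $f$. Bracketing once or twice with these elements shows that $\|\cdot\|$ is unbounded on $L$ in every class of degrees modulo $|f|$. Applying $\ad f$, we see that for $n\gg0$ the function $\|\cdot\|$ takes two distinct values greater than $q_0$ on $L^n$. The corresponding elements are independent modulo $\Pi_f$.
\end{proof}

\begin{prop}\label{brick}
Let $N$ exceed the top degree of $\Lambda$. There is a triangular square matrix $g$ with entries in $k\cup\Pi^{\ge N}$, whose diagonal entries are even elements, such that left multiplication gives an isomorphism $\Lambda\cong\End_H(\cok g)$.
\end{prop}
\begin{proof}
Note that $\Pi^{\ge N}$ commutes with $\Lambda$ for degree reasons. Take $f$ as in Lemma \ref{degrees} with $|f|\ge N$, and an $f$-generic $e$ with $|e|>|f|$. There is $N'>|e|$ such that $\Pi_e+[f]$ is a proper subspace of $\Pi$ in each degree at least $N'$. By Lemma \ref{central}, we can choose $x_1,\dots,x_r\in\Pi^{\ge N'}$ outside $\Pi_e+[f]$ whose common centralizer in $\Pi$ lies in $\rr$. Put $x_0=1$, and choose $e$-generic elements $e_i$ with $|e|<|e_0|<\cdots<|e_r|$. Let $M=\cok g$ have generators $u,v_i,w_i$ and relations
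\[
uf=0,\qquad v_ie=ux_i,\qquad w_ie_i=v_i\qquad(0\le i\le r).
\]
It has a filtration with factors $M_f$, $\bigoplus_iM_e$ and $\bigoplus_iM_{e_i}$, up to shifts. The algebra $\Lambda$ acts faithfully on it.

Choose a basis of $\Pi$ compatible with $\Pi_f$ and $\Pi_e$, ordered with $[f]$ first, then the rest of $\Pi_f$ outside $\Pi_e$, then $\Pi_f\cap\Pi_e$, and with $[e]$ last. This is possible by Lemma \ref{generic}(3). Then $fH+He$ is spanned by the PBW monomials involving $[f]$ or $[e]$. Putting $C=H_f\cap H_e$, we obtain the following.
\begin{enumerate}
\item[$(*)$] One has $C\cap(fH+He)=0$. If $a\in H_f$ and $b\in H_e$ are congruent modulo $fH+He$, then $a\in c+fH$ and $b\in c+He$ for some $c\in C$.
\end{enumerate}
The same holds for each pair $(e,e_i)$. An endomorphism of $M_e$ is left multiplication by some $a\in H_e$ with $ae=ea'$ and $a'\in H_e$. It is zero if and only if $a'\in He$. We use the same notation for $M_f$ and $M_{e_i}$.

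Let $\varphi\in\End_H(M)$. There are no nonzero maps between distinct modules among $M_f,M_e,M_{e_0},\dots,M_{e_r}$. So $\varphi$ preserves the filtration, and is determined by the maps $a$, $(a_{ji})$ and $\operatorname{diag}(b_i)$ it induces on the factors. The last relations give $a_{ji}\equiv0$ for $j\ne i$ and $a_{ii}\equiv b_i'$ modulo $eH+He_i$. By $(*)$, the map $(a_{ji})$ is diagonal and determines the $b_i$. The middle relations give
\[
ax_i\equiv x_ia_{ii}'\pmod{fH+He}.
\]
By the case $i=0$, we may take $a=c\in C$, and then $a_{00}'\in c+He$.

Let $i\ge1$. Then $[c,x_i]\in\Pi^{>|x_i|}C$. Take an ordered basis of $\Pi$ containing $x_i$, with $[f]$ first and $\Pi_e$ last, and regard $H$ as a free right $H_e$-module. Comparing coefficients of $x_i$ gives $a_{ii}'\in c+He$, and hence $[c,x_i]\in fH+He$. In particular $c$ determines $\varphi$, and it remains to show $c\in\Lambda$.

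Regard $C$ as a subcoalgebra of $\overline H=H/(fH+He)$. The maps $D_i=[-,x_i]\colon C\to\overline H$ for $i\ge1$ are coderivations which kill $c$. Let $K$ be the finite-dimensional subcoalgebra generated by $c$. Projecting the equality $(D_i\otimes1+1\otimes D_i)\Delta c=0$ to $(\overline H/K)\otimes\overline H$ shows that $D_i(K)\subseteq K$. So $D_i$ preserves $K\cap\Pi$.

If $z\in K\cap\Pi$ is killed by all $D_i$, then $[z,x_i]\in L^{>|e|}\cap([f]+[e])=0$, and $z\in\rr$. This applies to the elements of $K\cap\Pi$ of top degree. Hence $K\cap\Pi$ lies in degrees less than $N$. It is therefore killed by all $D_i$, and lies in $\rr$. Applying the iterated coproduct, we see that the leading form of $c$ in $S(\Pi)$ lies in $S(\rr)$. Subtract an element of $\Lambda$ with the same leading form and repeat. This gives $c\in\Lambda$.
\end{proof}

\section{Balanced objects and uniform dominance}
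Call a morphism in $\T$ {\em null} if there is an $n$ such that, for every nonzero $X\in\T$, it factors through an object of $\langle X\rangle_n$. Thus $R$ is uniformly dominant exactly when the identity of $k$ is null. The functors $(-)^{(m)}$ preserve null morphisms. In particular, if $w\in\E(Y)$ is null, then so is $w\otimes1\in\E(Y^{(m)})$.

The null morphisms are precisely those killed by an exact functor $\Phi$. Indeed, embed $\T$ diagonally in $\prod_{X\ne0}\T$, and take the Verdier quotient by the families $(S_X)$ for which there is an $n$ with $S_X\in\langle X\rangle_n$ for all $X$.

\begin{lem}\label{null}
Let $Y\in\T$. All elements of $s^\circ(Y)^\perp$ and of $s(Y)^\perp$ are null. If $R$ is not uniformly dominant, then no nonzero element of $H$ is null, and $k$ is balanced.
\end{lem}
\begin{proof}
Let $X\ne0$. The objects $X'$ with $\mu(\E(X'))=0$ form a thick subcategory not containing $k$, so $\mu(\E(X))>0$. Suppose that $r\in\E^\circ(Y)^d$ satisfies $\E(X^{(m)})\circ r=0$. The same then holds for all elements of $Hr$, and Lemma \ref{count} gives
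\[
\sum_{0<j<m}\dim\E(X)^{n-j}\dim(Hr)^j\le\ell(Y)\beta_m\dim\E(X)^{n-m}\qquad(n>m).
\]
Multiply by $t^n/P_k(t)$, sum over $n$ and pass to the limit. Cancelling $\mu(\E(X))$, we get
\[
\sum_{0<j<m}\dim(Hr)^j\rho^j\le\ell(Y)\beta_m\rho^m.
\]
This is a Zariski closed condition on $r$ which does not involve $X$. If it holds for all $m$, then $r$ is small by Lemma \ref{pbw}(1). By noetherianity, it suffices to impose it for $m\le m_0$, where $m_0$ depends only on $Y$ and $d$.

Put $S=\bigoplus_{m\le m_0}X^{(m)}\in\langle X\rangle_{m_0}$. By duality, the elements of $\E(Y)^{-1-d}$ factoring through $\langle S\rangle_1$ form the orthogonal complement of $\{r\mid\E(S)\circ r=0\}$. They therefore include the elements of $s^\circ(Y)^\perp$ of that degree. The assertion for $s(Y)^\perp$ follows by applying $(-)^*$.

If a nonzero element of $H$ is null, then so is the identity of $k$, by Lemma \ref{twist}(2). Otherwise $s(k)^\perp$ and $s^\circ(k)^\perp$ meet $H$ trivially, so $s(k)=s^\circ(k)=H^-$.
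\end{proof}

\begin{lem}\label{failure}
Suppose that $k$ is balanced, and let $Y$ be an unbalanced admissible object of minimal length. Put $f=f_1$.
\begin{enumerate}[\rm(1)]
\item There is $y\in H\setminus fH$ whose image under $\E(B_1)\to\E(Y)$ lies in $s^\circ(Y)^\perp$.
\item There is a morphism $X_f\to G$ sending $1\in M_f$ to a null element of $\E(G)$, such that for $c\gg0$ the map $M_f^{\ge c}\to\E(G)^{\ge c}$ is injective with cokernel in $\PP$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $I=s^\circ(Y)^\perp$, and suppose that $M_f\to\E(Y)/I$ is injective. If $Y$ has length one, then $M_f^\perp\cap s^\circ(Y)=0$ gives $\E(Y)=M_f\oplus I$. So $I$ is bounded above and equals $s(Y)$, a contradiction.

Otherwise $X_1$ and $Y/Y_1$ are balanced. Dualizing the exact sequence $s^\circ(Y/Y_1)\to s^\circ(Y)\to s^\circ(X_1)$ gives an exact sequence $0\to M_f\to\E(Y)/I\to\Eb(Y/Y_1)$. Its outer terms have no nonzero small elements, so $s(Y)\subseteq I$. Moreover $I$ maps into $s(Y/Y_1)$ with kernel coming from $s(X_1)$, so $I$ is bounded above. Again $I=s(Y)$, a contradiction.

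(2) Put $m=|y|+1$. Choose a functional $\lambda$ on $H$, supported in degree $|y|$, with $\lambda(Hf)=0$ and $\lambda(\chi(y))=1$. Writing $\Delta h=\sum h'\otimes h''$, we get an $H$-linear map
\[
M_f\otimes H/H^{\ge m}\to M_f,\qquad h\otimes z\mapsto\sum\lambda(z\chi(h'))h'',
\]
which sends $y\otimes1$ to $1$. It lifts to the free presentations, and hence is induced by a morphism from $X_1^{(m)}$ to a shift of $X_f$. Let $G$ be the homotopy pushout of $X_1^{(m)}\to Y^{(m)}$ along this morphism, suitably shifted. The image of $1$ in $\E(G)$ comes from $y\otimes1\in\E(Y^{(m)})$, which is null by (1) and Lemma \ref{null}. The cone of $X_f\to G$ is a shift of $(Y/Y_1)^{(m)}$, and the connecting map on $\E$ vanishes in large degrees. Now use Lemma \ref{basic}(1).
\end{proof}

The next lemma uses $G$ to factor many copies of a given morphism, with errors that are small compared to the number of copies. For an object $V$ of $\T$ we write $V^a$ for $V^{\oplus a}$.

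\begin{lem}\label{factor}
Keep the assumptions of Lemma \ref{failure}. Let $V$ be admissible, and let $b\colon k\to V$ lie in $s^\circ(V)^\perp$. For each $\nu\ge1$ there are $a\ge1$ and a factorization $k^a\xrightarrow{x}G_\nu\xrightarrow{\xi}V^a$ of $b^{\oplus a}$ such that $x$ is null and the following hold.
\begin{enumerate}[\rm(a)]
\item The module $\cok\E(x)$ has no nonzero small element with degree in $[-\nu,\nu]$.
\item One has $\mu(\ker\E(x))\le a/\nu$.
\item The image $I$ of $\E(\xi)$ satisfies $\mu(I/I^{\le-\nu}H)\le a/\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
We first find a factorization through a null morphism $x_0\colon k^a\to G_0$ such that
\begin{equation}\label{first}
\E(G_0)^{\ge-\nu}\in\PP,\qquad\mu(\E(G_0)/\E(G_0)^{\le-\nu}H)\le a/\nu.
\end{equation}
Choose $c\ge1$ with $\E^\circ(V)^{\ge c}\in\PP$. Then $s^\circ(V)^{-1}$ is the common kernel of finitely many $u_i\in H^{>c}$. By duality, $b=\sum b_iu_i$ with $b_i\in\E(V)$. It suffices to treat each $b_i$ for all $\nu$: take copies to make the multiplicities equal, compose with the $u_i$, and form the direct sum. So we consider $b'\in\E(V)^{-1-d}$ with $d\ge c$.

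Put $D=\E^\circ(V)^d$, and choose $U=U(L^{>c'})$ such that $U\otimes D\to\E^\circ(V)$ is injective. For $n\gg m>d$, consider the map
\[
A_n=\bigoplus_{0\le j<m-d}M_f^{n-d-j}\otimes U^j\to\E(G^{(m)})^{n-d},\qquad u\otimes h\mapsto(u\otimes1)h.
\]
Its values are null. By Lemma \ref{count}, the kernel of $A_n\otimes D\to\hom_\T(V,G^{(m)}[n])$ has dimension at most $\ell(V)\beta_m\dim\E(G)^{n-m}$. This kernel lies in $A'\otimes D$ for a subspace $A'$ whose dimension is at most $\dim D$ times that bound. Let $a_n$ be the dimension of a complement of $A'$. A basis of the complement gives a null morphism $x_0\colon k^{a_n}\to G_0=G^{(m)}[n-d]$ such that $\hom_\T(V,x_0[d])$ is injective. By duality, every morphism $k^{a_n}\to V[-1-d]$ factors through $x_0$, and hence so does $(b')^{\oplus a_n}$.

The limit of $\sum a_nt^n/P_k(t)$ is at least
\[
\rho^d\mu(M_f)\sum_{j<m-d}\dim U^j\rho^j-\dim D\cdot\ell(V)\mu(\E(G))\beta_m\rho^m.
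\]
By Lemma \ref{pbw}(1),(2), we can fix $m$ making this positive. As $\ell(R)\beta_n\ge\rho^{-n}$, there is $\eta>0$ with $a_n\ge\eta\rho^{-n}$ for infinitely many $n$. On the other hand, $\mu(\E(G_0)/\E(G_0)^{\le-\nu}H)=o(\rho^{-n})$ by Lemma \ref{pbw}(3). So \eqref{first} holds for a suitable large $n$.

Next let $e$ be an $f$-generic element of large degree, and let $\epsilon\colon k\to G[|e|]$ be the null morphism given by the class of $e$ in $M_f$. Let $A$ be the Lie subalgebra generated by $f$ and $e$, and $h(t)$ the Hilbert series of $UA$. Since $A$ has two generators and contains the nonzero elements $(\ad f)^je$, we have
\[
0<1-\rho^{|f|}-\rho^{|e|}\le h(\rho)^{-1}\le(1-\rho^{|f|})\prod_{j\ge0}(1-\rho^{|e|+j|f|}).
\]
The module $H/(fH+eH)=k\otimes_{UA}H$ has measure $h(\rho)^{-1}>0$. By PBW, as in Lemma \ref{pbw}(2), it has no nonzero small element. Hence, for $|e|\gg0$, neither does $\cok\E(\epsilon)$ in degrees at least $-\nu$. The upper bound shows that the submodule of $M_f$ generated by $e$ has measure at least $\rho^{|e|}-O(\rho^{2|e|})$. So $\mu(\ker\E(\epsilon))\to0$ as $|e|\to\infty$.

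By Lemma \ref{pbw}(2), there is $\gamma>0$ with $\mu(wH)\ge\gamma$ for all nonzero $w\in\E(G_0)$ with degree in $[-\nu,\nu]$. Choose $e$ so that $a\mu(\ker\E(\epsilon))<\min\{\gamma,1/\nu\}$. Put $G_\nu=G_0\oplus G[|e|]^a$ and $x=(x_0,\epsilon^{\oplus a})$, and let $\xi$ vanish on the second summand. Then (b) and (c) hold.

A small element of $\cok\E(x)$ with degree in $[-\nu,\nu]$ has zero image in $\cok\E(\epsilon^{\oplus a})$. So it is represented by a pair $(w,0)$. The intersection of $(w,0)H$ with the image of $\E(x)$ comes from $\ker\E(\epsilon^{\oplus a})$. Hence $\mu(wH)<\gamma$, and $w=0$. This proves (a).
\end{proof}

\begin{thm}\label{A}
If $R$ is not uniformly dominant, then $k$ and all admissible objects are balanced.
\end{thm}
\begin{proof}
By Lemma \ref{null}, $k$ is balanced, and an element of $\E(k)$ is null if and only if it lies in $H^-$. Suppose that there is an unbalanced admissible object. Take $Y$ and $y$ as in Lemma \ref{failure}, let $n$ be the length of $Y$, and shift $Y$ so that $y$ is a morphism $k\to B_1$. We shall show $y\in f_1H$, which is a contradiction.

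Let $Y_j'$ be the cone of $B_1\to Y_j$. There are compatible morphisms $\partial\colon Y_j'\to B_1[1]$ and $Y_j'\to Y_j/Y_1$, and triangles $Y_{j-1}'\to Y_j'\to X_j$ for $j\ge2$. On $Y_1'=Q_1[1]$ the morphism $\partial$ is $f_1$. All data in the following claim are sequences indexed by $\nu$, and $o(a)$ refers to $\nu\to\infty$.

\begin{claim*}
For $1\le j\le n$ there are integers $a,a_0\ge1$, a surjective matrix $\lambda\colon R^{a_0}\to R^a$, and morphisms $\theta\colon D\to(Y_j')^a$ and $\pi\colon D\to k[1]^{a_0}$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The morphism $\Phi(\pi)$ is a split epimorphism, and $\partial\theta=y\lambda\pi$.
\item The image of $\E(D)\to\E((Y_j/Y_1)^a)$ has measure $o(a)$.
\item Let $\mathsf Q(D)$ be the quotient of $\E^\circ(D)$ by the null morphisms and those factoring through $\pi$. For each even element $e$ and each $d\in\ZZ$, the kernel of $e$ on $\mathsf Q(D)^d$ has dimension $o(a)$.
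\end{enumerate}
\end{claim*}

The case $j=1$ finishes the proof. Indeed, by (i) the $a$ components of $\theta$ are killed by $f_1$ in $\mathsf Q(D)$. By (iii) they are linearly dependent there for $\nu\gg0$. So there are a surjection $\lambda'\colon R^a\to R$ and a row $h$ over $\E(k)$ such that $\lambda'\theta-h\pi$ is null. By (i), the row $y\lambda'\lambda-f_1h$ is null. Its entries lie in $H$, so it is zero. Since $\lambda'\lambda$ has a unit entry and $f_1H^-\subseteq H^-$, we get $y\in f_1H$.

We prove the claim by descending induction on $j$. If $W$ is balanced and admissible, then $\Eb(W)$ is bounded below. Hence, in Lemma \ref{factor}, the image of $I$ under any fixed morphism $V\to W$ has measure $o(a)$.

For $j=n$, apply Lemma \ref{factor} to $k\xrightarrow{y}B_1\to Y$. Let $D$ be the cone of $x$, let $\pi$ be its connecting morphism, let $\lambda$ be the identity, and complete $(y^{\oplus a},\xi)$ to a morphism of triangles by $\theta$. Then (i) holds because $x$ is null. Property (ii) follows from (b) and the preceding observation, as $Y/Y_1$ is balanced. By (a), $\E(\pi)$ is injective on $s(D)^{-1-d}$ for $\nu\gg0$. So each element of $\E^\circ(D)^d$ agrees on $s(D)$ with one factoring through $\pi$, and $\mathsf Q(D)^d=0$ by Lemma \ref{null}.

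Now assume the claim for some $j\ge2$. The components of $D\to X_j^a\to Q_j[1]^a$ are killed by $f_j$. By (iii), we may compose $\theta$ and $\lambda$ with a surjection $R^a\to R^{a-o(a)}$ so that these components vanish in $\mathsf Q(D)$. Modulo null morphisms, each is then of the form $h\pi$. Here $f_jh$ is null, so $h$ is null. Thus we may assume that $D\to Q_j[1]^a$ is null.

The composite $B_j\to X_j\to Y_{j-1}[1]$ is small, and $Y_{j-1}$ is balanced, so Lemma \ref{factor} applies to it. Taking copies of both sets of data, we may assume that they have the same multiplicity $a$. Let $C$ be the fiber of $x\colon B_j^a\to G_\nu$. The morphism $\xi$ gives a lift $\sigma\colon C\to Y_j^a$ of $C\to B_j^a\to X_j^a$. As before, the image of $\E(C)$ in $\E((Y_j/Y_1)^a)$ has measure $o(a)$. Form the homotopy pullback
\[
X_j^a[-1]\to D'\to D\oplus C\to X_j^a.
\]
The difference of $\theta$ and $\sigma$, as morphisms $D'\to(Y_j')^a$, lifts to $\theta'\colon D'\to(Y_{j-1}')^a$. Let $\pi'$ be the composite of $D'\to D$ and $\pi$.

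After applying $\Phi$, the morphism $D\to X_j^a$ factors through $B_j^a$, and hence through $C$. So $\Phi(D'\to D)$ is a split epimorphism. As $\partial\sigma=0$, property (i) holds. Property (ii) holds because the kernel of $\E(Y_{j-1}/Y_1)\to\E(Y_j/Y_1)$ has measure zero.

To prove (iii), let $C'$ be the common fiber of $D'\to D$ and $C\to X_j^a$. The octahedral axiom gives a triangle
\[
G_\nu[-1]\to C'\xrightarrow{q}Q_j^a\xrightarrow{xf_j}G_\nu,
\]
so $\Phi(q)$ is a split epimorphism. Let $K\subseteq\E(C')^{-1-d}$ be the inverse image of $s(D')$, and put $K_0=K\cap\ker\E(q)$. We show that $\dim K_0=o(a)$.

An element of $K_0$ comes from $\E(G_\nu[-1])$, and its image in $\E(C)$ is small. By (a), for $\nu\gg0$ it therefore comes from $\E(B_j^a[-1])$, and so from the submodule $M_{f_j}^{\oplus a}$ of $\E(X_j^a[-1])$. Let $\Gamma$ be the space of elements of this submodule of degree $-1-d$ which become small in $\E(D')$. The kernel of $\E(X_j^a[-1])\to\E(D')$ comes from $\E(D\oplus C)$, so it has measure $o(a)$. Hence $\mu(\Gamma H)=o(a)$, and Lemma \ref{pbw}(2) gives $\dim K_0\le\dim\Gamma=o(a)$.

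The image of $K$ in $\E(Q_j^a)$ lies in $(H^-)^{\oplus a}$ or in $H^{\oplus a}$, depending on $d$. In the second case it has dimension $o(a)$ by (b) and Lemma \ref{pbw}(2), because it is killed by $xf_j$. In either case, for all $\psi$ in a subspace of $\E^\circ(D')^d$ of codimension $o(a)$, there is a row $h$ over $H$ such that $\psi|_{C'}-hq$ is orthogonal to $K$. Since $K\supseteq s(C')^{-1-d}$, this difference is null.

Suppose that such a $\psi$ satisfies $e\psi=0$ in $\mathsf Q(D')$. Then $e\psi|_{C'}$ is null, so $eh$ is null, and $h=0$. Thus $\psi$ is orthogonal to the kernel of $s(D')\to\E(D)$. It therefore agrees on $s(D')$ with a morphism factoring through $D$, and by Lemma \ref{null} its class comes from $\mathsf Q(D)$. The map $\mathsf Q(D)\to\mathsf Q(D')$ is injective, because $\Phi(D'\to D)$ is a split epimorphism. So (iii) for $D$ implies (iii) for $D'$.
\end{proof}

\begin{thm}\label{B}
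Either $k$ or some admissible object is not balanced.
\end{thm}
\begin{proof}
Suppose that all of them are balanced.

\begin{claim*}
Let $V$ be admissible, and let $e$ be an even element of degree greater than all $|f_j|$ occurring in $V$. Let $X$ be a shift of $X_e$, and $\alpha\colon X\to V$ a morphism such that the image of $\E(\alpha)$ has measure zero. Then the cone of $\alpha$ is admissible, and the image of $\E^\circ(\alpha)$ has measure zero.
\end{claim*}

Let $W_j$ be the cone of $X\to V/V_j$, filtered by the factors of $V/V_j$ followed by $X[1]$. We show by descending induction that this filtration is admissible; the case $j=0$ gives both assertions. The condition on $\E$ holds by assumption. Suppose that $W_j$ is admissible. In view of the triangle $X_j\to W_{j-1}\to W_j$ and Lemma \ref{basic}(3), it suffices to show that $\psi\colon W_j\to X_j[1]\to Q_j[2]$ is small. Its restriction to $V/V_j$ is small. By Lemma \ref{basic}(2), its class lies in the submodule $\Eb{}^\circ(X[1])$ of $\Eb{}^\circ(W_j)$, which is a shift of $H/He$. But $f_j\psi=0$ and $f_j$ acts injectively on $H/He$. This proves the claim.

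It follows that $\E^\circ(V)\circ\E(V)\subseteq H^-$ for admissible $V$. Indeed, suppose that $r\circ v\in H$. Apply the claim to $X_e\to Q[1]\xrightarrow{v}V$, suitably shifted. Then $r\circ v$ is small in $H/He$, so it lies in $He$. Taking $|e|$ large gives $r\circ v=0$.

Take $g$ from Proposition \ref{brick}, and put $M=\cok g$. Regard $g$ as a morphism $Q\to B$ of finite direct sums of shifts of $k$, and let $X_g$ be its cone. As $g$ is triangular, $X_g$ is admissible, and $\Eb(X_g)=M$ by Lemma \ref{basic}. Let $\mathcal V$ be the class of admissible objects $V$ with $\hom_H(M,\Eb(V))=0$. An {\em enlargement} is a morphism $V\to V'$ between objects of $\mathcal V$ which is injective on $\Eb$. We make three observations about $V\in\mathcal V$.

(1) {\em Each $w\in s(V)$ is killed by an enlargement.} Choose an even element $e$ of large degree. Then $we=0$, so $w$ extends to a morphism from a shift of $X_e$ to $V$, whose image on $\E$ lies in $s(V)$. Its cone $V'$ is admissible by the claim. By Lemma \ref{basic}(2), $\Eb(V)$ embeds in $\Eb(V')$ with cokernel contained in a shift of $M_e$. As $\hom_H(M,M_e)=0$, we have $V'\in\mathcal V$.

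(2) {\em Each $v\in\Ext^1_H(M,\Eb(V))$ is killed by an enlargement.} Let $\omega$ generate the socle of $\Lambda$, and put $m=|\omega|+1$. We have $\Eb(V^{(m)})=\Eb(V)\otimes H/H^{\ge m}$, and the entries of $g$ act only on the first factor. Hence
\[
\Ext^i_H(M,\Eb(V^{(m)}))=\Ext^i_H(M,\Eb(V))\otimes H/H^{\ge m}\qquad(i=0,1).
\]
So Lemma \ref{twist}(1) gives an enlargement $V\to V^{(m)}[m-1]$ sending $v$ to $v\otimes\omega$. The algebra $\End_H(M)=\Lambda$ acts diagonally, and $v\otimes\omega$ lies in the free $\Lambda$-submodule $\Ext^1_H(M,\Eb(V))\otimes\Lambda$. Choose $\Lambda$-independent classes $v_1,\dots,v_r$ whose span contains it.

Represent each $v_i$ by a morphism from a shift of $Q$ to $V^{(m)}$, and compose it with $X_g[-1]\to Q$. Let $V'$ be the cone of the sum of these composites. The sum induces zero on $\E$ in large degrees. It induces zero on $\E^\circ$, because $\E^\circ(V^{(m)})\circ\E(V^{(m)})\subseteq H^-$ and $g$ acts surjectively on sums of copies of $H^-$. So $V'$ is admissible. By Lemma \ref{basic}(2) there is an exact sequence, with shifts omitted,
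\[
0\to\Eb(V^{(m)})\to\Eb(V')\to M^{\oplus r}\to0
\]
with class $(v_1,\dots,v_r)$. The connecting map $\hom_H(M,M^{\oplus r})\to\Ext^1_H(M,\Eb(V^{(m)}))$ is injective, and its image contains $v\otimes\omega$. Thus $V'\in\mathcal V$, and $v$ is killed.

(3) {\em Each morphism $\varphi$ from a shift of $X_g$ to $V$ is killed by an enlargement.} The restriction of $\varphi$ to $B$ defines a map $M\to\Eb(V)$, which is zero. So its components are small, and by (1) we may assume that they vanish. Then $\varphi$ factors through a morphism $Q[1]\to V$, which defines a class in $\Ext^1_H(M,\Eb(V))$. By (2) we may assume that this class vanishes, and so that the morphism $Q[1]\to V$ has small components. Now apply (1) again.

Start with $V^{0}=X_e\in\mathcal V$, where $|e|$ is large. Each $\bigoplus_i\hom_\T(X_g[i],V)$ is a countably generated $R$-module. So (3) yields a sequence of enlargements $V^{0}\to V^{1}\to\cdots$ with $\varinjlim_l\hom_\T(X_g[i],V^{l})=0$ for all $i$. The objects having this property in place of $X_g$ form a thick subcategory, which contains $k$ by dominance. Hence $\varinjlim_l\E(V^{l})=0$. This is impossible, since $\Eb(V^{0})=M_e$ embeds in every $\Eb(V^{l})$.
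\end{proof}

From now on, $(R,\m,k)$ is any commutative noetherian local ring.

\begin{cor}\label{main}
A Gorenstein local ring $R$ is dominant if and only if it is uniformly dominant.
\end{cor}
\begin{proof}
Let $R$ be dominant. We use induction on $\dim R$. Suppose first that $R$ is artinian. If it is not a complete intersection, apply Theorems \ref{A} and \ref{B}. Over a complete intersection of codimension at least two, the modules with bounded Betti numbers give a nonzero thick subcategory not containing $k$. So the remaining case is that of a hypersurface, which is Golod, and hence uniformly dominant by \cite[Theorem 1.1]{KM2026}.

If $\dim R>0$, choose a regular element $x\in\m\setminus\m^2$. Then $R/xR$ is dominant by \cite[Theorem 5.6]{T2023}, and hence uniformly dominant, say with bound $n$. For $0\ne X\in\ds(R)$, the object $X\otimes^{\mathbf L}_RR/xR$ of $\ds(R/xR)$ is nonzero. Restriction of scalars $\ds(R/xR)\to\ds(R)$ sends it to the cone of $x$ on $X$. Therefore $k\in\langle X\rangle_{2n}$.
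\end{proof}

The {\em generation time} of an object $X$ of a triangulated category is the least $n$ for which $\langle X\rangle_{n+1}$ is the whole category. The {\em Orlov spectrum} is the set of finite generation times; see \cite{BFK2012}.

\begin{cor}\label{orlov}
Let $R$ be a Gorenstein local ring. If $\ds(R)$ has no nonzero proper thick subcategory, then its Orlov spectrum is finite.
\end{cor}
\begin{proof}
We may assume that $R$ is singular and that some object has finite generation time. That object is built from $k$, so $\ds(R)=\langle k\rangle_r$ for some $r$. The ring $R$ is dominant, so Corollary \ref{main} gives an $n$ with $k\in\langle X\rangle_n$ for all $X\ne0$. Hence $\ds(R)=\langle X\rangle_{rn}$ for all $X\ne0$.
\end{proof}

\begin{rem}\label{final}
We close by relating Corollary \ref{main} to earlier results and stating its limits.
\begin{enumerate}[\rm(1)]
\item
Kimura \cite[Corollary 1.4]{K2026} proves that a finite-dimensional Gorenstein local algebra with $\m^3=0$ and embedding dimension at least three is dominant. By Corollary \ref{main}, it is uniformly dominant. By the last step of the proof, so is every local ring having such an algebra as its quotient by a regular sequence.
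\item
Finiteness of the Orlov spectrum was obtained by Ballard, Favero and Katzarkov \cite{BFK2012} for isolated hypersurface singularities. Takahashi \cite{T2026} extended it to isolated singularities under a uniform dominance hypothesis. For Gorenstein rings, Corollary \ref{orlov} replaces this quantitative hypothesis by one on thick subcategories alone.
\item
For Golod rings, \cite{KM2026} gives the explicit bound $\dx(R)\le\edim R$ on the dominant index. Our argument gives no explicit bound. It also relies on Auslander--Reiten duality in $\ds(R)$, and does not decide whether a non-Gorenstein dominant local ring must be uniformly dominant.
\end{enumerate}
\end{rem}

\end{document}
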